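# Short Proofs for Optimal Polyline Simplification under the Hausdorff and Fréchet Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a polyline with $n$ vertices and a value $\varepsilon>0$, we want a smallest subsequence of the vertices that forms a polyline within distance $\varepsilon$ of the input. Van Kreveld, Löffler and Wiratma proved that this problem is NP-hard for the Hausdorff distance, and solvable in $O(kn^5)$ time and $O(kn^2)$ space for the Fréchet distance, where $k$ is the output size. We give short, self-contained proofs of both results. One direct reduction from satisfiability handles the directed and the undirected Hausdorff distance together, and a variant of it handles input without self-intersections. For the Fréchet distance, we observe that no input edge needs more than two output vertices. The problem then becomes a shortest path problem in a graph with $O(n^2)$ nodes, which we solve in $O(n^3)$ time and $O(n^2)$ space.

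## 1 Introduction

Replacing a polyline by a similar one with fewer vertices is a basic task in cartography and computational geometry. The classical methods of Douglas and Peucker [5] and of Imai and Iri [7] compare each output segment with the piece of input that it replaces. Van Kreveld, Löffler and Wiratma [11] asked what happens if only the distance between the two complete polylines is bounded. They obtained two main results: the problem is NP-hard for the Hausdorff distance, and polynomial for the Fréchet distance.

Their hardness result has two unrelated proofs. For the undirected distance, they reduce from Hamiltonian cycle in segment intersection graphs, and rely on the theorem that every planar graph is such a graph [4]. For the directed distance from input to output, they reduce from covering points by lines, with a three-part construction that can be made free of self-intersections. Van de Kerkhof et al. [10] adapted the first proof to orthogonal segments and to other choices of output vertices. For the directed distance with freely placed vertices, there is a later reduction through ray intersection graphs [9].

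Their Fréchet algorithm fills a table indexed by a number of links, a vertex and an edge. Bringmann and Chaudhury [3] evaluate such a table, storing the earliest reachable position on each edge, in $O(n^3)$ time. They separate the steps that stay on one input edge from those that leave it, note that the position is irrelevant for the latter, and solve the resulting *cell reachability* problem. Van de Kerkhof et al. [10] reach the same time with less space, by propagating costs over elementary intervals in a free space diagram. Abdullahad and Storandt [1] recently studied the problem further, including experimentally.

How much of this machinery is needed? We show that the hardness result needs no representation theorem and no geometric source problem. The algorithm needs no table of positions and no separate table for each number of links.

Several ingredients are borrowed. An input that traces a drawing, combined with a budget that leaves no link to spare, appears in [11] and [9]. Letting a variable block one of two time intervals, with clauses placed inside them, is familiar from interval scheduling [12, 13]. We use the distinction between the two kinds of Fréchet steps from [3], and our final queue does the job of their cell reachability routine. What we add is a way to encode satisfiability in the order of the input vertices, and the use of at most two output vertices per edge to remove positions from the dynamic program.

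**Organization and results.** Section 2 fixes notation. Section 3.1 proves both hardness theorems of [11] with one reduction. Section 3.2 is needed only for the additional statement about input without self-intersections, which we obtain for both distances. Section 4, which is independent of Section 3, gives the Fréchet algorithm. It meets the bounds of [11] and matches the cubic time of [3, 10].

**Table 1.** Results and methods.

| Distance | Earlier work | This paper |
|---|---|---|
| Undirected Hausdorff | NP-hard, via segment intersection graphs [11, 10] | NP-hard, via SAT |
| Hausdorff, input to output | NP-hard, via covering points by lines [11] | NP-hard, same reduction |
| Fréchet | $O(kn^5)$ [11], $O(n^3)$ [3, 10] | $O(n^3)$, via a shortest path |

## 2 Preliminaries

Let $P=\langle p_1,\dots,p_n\rangle$ be a polyline in the plane with $n\ge2$ and with *edges* $e_j=\overline{p_jp_{j+1}}$. We also view $P$ as the piecewise linear map on $[1,n]$ with $P(i)=p_i$. A *simplification* $Q$ is a subsequence that starts with $p_1$ and ends with $p_n$. Its segments are called *links*.

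The directed Hausdorff distance from $P$ to $Q$ is at most $\varepsilon$ if every point of $P$ is within $\varepsilon$ of $Q$. The undirected distance is the larger of the two directed ones. The Fréchet distance is at most $\varepsilon$ if and only if $P$ and $Q$ can be traversed simultaneously, continuously and without backtracking, at distance at most $\varepsilon$ throughout [2]. Running times refer to the real RAM, where a segment and a disk can be intersected in constant time.

We use one complexity result: SAT, the satisfiability problem for formulas in conjunctive normal form, is NP-hard [8]. Throughout, $\Phi$ is such a formula, with variables $x_1,\dots,x_v$ and nonempty clauses $C_1,\dots,C_m$.

## 3 Complexity under the Hausdorff distance

### 3.1 One reduction for both distances

**Theorem 1.** *Given a polyline $P$ and a value $\varepsilon>0$, it is NP-hard to compute a simplification $Q$ with the fewest vertices such that the undirected Hausdorff distance between $P$ and $Q$ is at most $\varepsilon$. The same holds for the directed Hausdorff distance from $P$ to $Q$.*

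We first note that on a grid, a small error behaves like no error.

**Lemma 2.** *Let the vertices of $P$ have integer coordinates in $[-M,M]$, and let $Q$ be a simplification such that the directed distance from $P$ to $Q$ is at most $1/(27M^3)$. If $u\ne u'$ are the endpoints of an edge of $P$, then some link of positive length contains $u$ and lies on the line through $u$ and $u'$.*

*Proof.* Let $D=9M^2$ and $x=u+(u'-u)/D$, and take a link $\overline{qq'}$ within $1/(27M^3)$ of $x$. The point $x$ is at least $1/D$ away from every integer point. So $q\ne q'$, and the point of the link nearest to $x$ is not an endpoint. The number
$$\det(q'-q,\,x-q)=\det(q'-q,\,u-q)+\tfrac1D\det(q'-q,\,u'-u)$$
is a multiple of $1/D$ of absolute value at most $|q'-q|/(27M^3)<1/D$, so it is zero. On the right, the first term is an integer and the second has absolute value at most $8M^2/D<1$, so both vanish. Hence the link lies on the line through $u$ and $u'$ and contains $x$. Since its endpoints are integer points and $|x-u|<1$, it contains $u$ as well. ∎

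We now construct $P$ from $\Phi$. Take a point $h$, three points $a_i,b_i,c_i$ for each variable, and two points $y_j,z_j$ for each clause. Place these $N=1+3v+2m$ points at $(t,t^2)$ for $t=1,\dots,N$, so that no three are collinear. Set $M=N^2$ and $\varepsilon=1/(27M^3)$.

Let the *block* $T_i$ be the concatenation of the triples $\langle y_j,z_j,h\rangle$ over all clauses $C_j$ that contain $x_i$. Define $F_i$ in the same way for $\neg x_i$. The input is $P=\langle h,W_1,\dots,W_v\rangle$, where
$$W_i=\langle a_i,b_i,a_i,h,\;\;T_i,\;\;c_i,b_i,c_i,h,\;\;F_i,\;\;a_i,h\rangle .$$
The edges of $P$ form a graph $G$ that consists of the quadrilaterals $ha_ib_ic_i$ and the triangles $hy_jz_j$. It has $K=4v+3m$ edges. The idea is that going around a quadrilateral in one direction skips $T_i$, and going around it in the other direction skips $F_i$.

**Lemma 3.** *If $\Phi$ is satisfiable, then $P$ has a simplification with $K$ links at undirected distance $0$. If $P$ has a simplification $Q$ with at most $K$ links and directed distance at most $\varepsilon$ from $P$ to $Q$, then $\Phi$ is satisfiable.*

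*Proof.* Take a satisfying assignment. Start at $h$, and select from each $W_i$ the subsequence
$$\langle T_i',c_i,b_i,a_i,h\rangle\ \text{ if $x_i$ is true},\qquad \langle a_i,b_i,c_i,h,F_i'\rangle\ \text{ if $x_i$ is false}.$$
Here a prime means that we omit the clauses selected earlier. The final $h$ can be taken to be the last vertex of $P$. Every clause is selected exactly once, so the links are exactly the $K$ edges of $G$.

Conversely, let $Q$ be given. No three points are collinear, so by Lemma 2 every edge of $G$ is a link of $Q$. There are at most $K$ links, so $Q$ traverses each edge of $G$ once and has no other links. As $b_i$ has degree two in $G$, the points $a_i,b_i,c_i$ are consecutive in $Q$, in this order or the reverse. In $P$, all of $T_i$ or all of $F_i$ lies between any copy of $a_i$ and any copy of $c_i$. Hence $Q$ skips one of these two blocks entirely.

Set $x_i$ to true if and only if $Q$ uses a vertex of $T_i$. For each clause $C_j$, the point $y_j$ is a vertex of $Q$, taken from some block. If that block is $T_i$, then $C_j$ contains $x_i$, which is true. If it is $F_i$, then $Q$ skips $T_i$, so $C_j$ contains $\neg x_i$ and $x_i$ is false. Thus $\Phi$ is satisfied. ∎

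For either distance, the optimum therefore has at most $K$ links if and only if $\Phi$ is satisfiable. The construction takes polynomial time, and Theorem 1 follows.

### 3.2 Input without self-intersections

**Theorem 4.** *Both statements of Theorem 1 remain true when $P$ must be simple.*

We keep the idea of skipping a block, but redraw the graph so that $P$ never has to move back toward a fixed center. A small perturbation then makes $P$ simple.

Let $N=2v+2m$ and $s=N+1$. We use the points $o=(0,0)$, $g=(0,s)$, and $\ell_j=(-j,j)$ and $r_j=(j,j)$ for $1\le j\le s+1$. The two *legs* join $o$ to $\ell_{s+1}$ and to $r_{s+1}$. For $j\le s$, *rung* $j$ is $\overline{\ell_jr_j}$. Distribute the rungs $1,\dots,N$ so that every variable and every clause owns two.

A clause with rungs $c,d$ is represented by $\langle r_c,\ell_c,\ell_d,r_d\rangle$, and the blocks $T_i,F_i$ are concatenations of these sequences as before. If $x_i$ owns rungs $a,b$, let
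$$W_i=\langle \ell_b,r_b,\ell_a,\;T_i,\;r_a,\;F_i,\;\ell_a,r_b,\ell_b\rangle .$$
The polyline $P$ is the concatenation of five parts:

1. $P_1=\langle r_s,g,r_s\rangle$, which traces half of the top rung;
2. $P_2=\langle r_N,\ell_N,\ell_{N-1},r_{N-1},\dots,\ell_1,r_1,o\rangle$, which winds down through the other rungs;
3. $P_3=\langle \ell_s,g,\ell_s,o\rangle$, which traces the other half of the top rung;
4. $P_4$, which is $\langle W_1,\dots,W_v\rangle$ with $o$ inserted after every vertex, and so stays on the legs;
5. $P_5=\langle \ell_{s+1},o,r_{s+1}\rangle$.

As a point set, $P$ is the union of the rungs and the legs. Set $M=s+1$, $\eta=1/(27M^3)$ and $K=2s+2$.

**Lemma 5.** *Lemma 3 also holds for this $P$ and $K$, with $\eta$ in place of $\varepsilon$.*

*Proof.* Given a satisfying assignment, start with $r_s,\ell_s$ and end with $P_5$. In between, select from each $W_i$ the subsequence $\langle\ell_b,r_b,T_i',r_a,\ell_a\rangle$ if $x_i$ is true, and $\langle\ell_a,r_a,F_i',r_b,\ell_b\rangle$ otherwise. This gives $K+1$ vertices. Every rung and both legs are links, and all other links lie on a leg, so the distance is $0$.

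Conversely, let $Q$ be given, and apply Lemma 2 at both ends of every rung and leg. Each such end is extreme among the vertices of $P$ on that line, so it is a vertex of $Q$ with an incident link on that line. These ends are $2s+3=K+1$ distinct points. Hence $Q$ uses each exactly once and avoids $g$, and every rung is a link.

Since $Q$ starts at $r_s$, its first link is rung $s$, which skips $P_2$. The link for the rung $a$ of $x_i$ therefore comes from $W_i$, and it skips $T_i$ or $F_i$. Every clause contributes a vertex $r_c$ to $Q$, taken from some block. We obtain a satisfying assignment exactly as in Lemma 3. ∎

*Proof of Theorem 4.* Let $\omega=(0,N+\frac12)$, which is not on $P$. Suppose that two points $p,q$ of $P$ lie on one ray from $\omega$, with $p$ strictly closer to $\omega$. We claim that all visits to $p$ precede all visits to $q$.

The region above the legs is convex and has $\omega$ in its interior, so $p$ is an interior point of a rung. If this is rung $s$, then $q$ has height above $s$, which $P$ reaches only after $P_4$. If it is rung $j\le N$, then $q$ has height below $j$, which $P$ reaches only after its single traversal of rung $j$. This proves the claim.

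Move the origin to $\omega$, let $\varepsilon=\eta/2$ and $\delta=\varepsilon/(4nM)$, and let $\tilde P$ have vertices $(1+i\delta)p_i$. For $t=i+\lambda$ with $\lambda\in[0,1]$, we have
$$\tilde P(t)=(1+t\delta)\,P(\sigma(t)),\qquad\text{where }\ \sigma(t)=i+\lambda\,\frac{1+(i+1)\delta}{1+t\delta}.$$
The function $\sigma$ is increasing. If $\tilde P(t)=\tilde P(t')$ with $t<t'$, then $P(\sigma(t'))$ lies on the same ray as $P(\sigma(t))$ and is strictly closer to $\omega$, contradicting the claim. So $\tilde P$ is simple.

Every vertex has moved by at most $\varepsilon/2$, so the Hausdorff distances between the input and any simplification have changed by at most $\varepsilon$. Distance $0$ for $P$ thus gives distance at most $\varepsilon$ for $\tilde P$, and distance at most $\varepsilon$ for $\tilde P$ gives distance at most $\eta$ for $P$. By Lemma 5, for either distance, $\tilde P$ has a simplification with at most $K$ links and error at most $\varepsilon$ if and only if $\Phi$ is satisfiable. All numbers have polynomially bounded numerators and denominators. ∎

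## 4 Complexity under the Fréchet distance

### 4.1 Two vertices per edge

Suppose that several consecutive vertices of $Q$ are matched to the same edge of $P$. The link from the first to the last can follow that edge just as well, so the vertices in between are unnecessary. Moreover, the choice of matched points on one edge does not restrict the choice on any other edge. We can therefore describe a solution by indices alone.

We say that a segment $\overline{ab}$ *passes* the points $z_1,\dots,z_r$ if there are $0\le\lambda_1\le\dots\le\lambda_r\le1$ such that each *witness* $y_t=(1-\lambda_t)a+\lambda_tb$ is within $\varepsilon$ of $z_t$.

We define a directed graph with nodes $\mathrm{in}(i,j)$ and $\mathrm{out}(i,j)$ for $1\le i\le n$ and $1\le j<n$. They express that $p_i$ is the first, respectively the last, output vertex matched to $e_j$. There are two kinds of arcs.

- A *stay* goes from $\mathrm{in}(h,j)$ to $\mathrm{out}(i,j)$ if $h\le i$ and the edge $e_j$ passes $p_h,p_i$. Its weight is $0$ if $h=i$, and $1$ otherwise.
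- A *jump* goes from $\mathrm{out}(h,g)$ to $\mathrm{in}(i,j)$ if $h<i$, $g<j$, and the link $\overline{p_hp_i}$ passes $p_{g+1},\dots,p_j$. Its weight is $1$.

**Lemma 6.** *The minimum weight of a path from $\mathrm{in}(1,1)$ to $\mathrm{out}(n,n-1)$ equals the minimum number of links in a simplification with Fréchet distance at most $\varepsilon$ to $P$. The first indices of the nodes on a minimum-weight path, with repetitions removed, give an optimal simplification.*

*Proof.* Let $Q=\langle q_1,\dots,q_k\rangle$ be a simplification with a traversal at distance at most $\varepsilon$. Choose $1=t_1\le\dots\le t_k=n$ such that the traversal matches $q_a$ to $P(t_a)$. Assign $q_a$ to the edge with index $\min(\lfloor t_a\rfloor,n-1)$, and split $Q$ into maximal runs of vertices assigned to the same edge.

The edge of a run passes the first and last vertex of that run, which gives a stay. If two consecutive runs belong to $e_g$ and $e_j$, then the traversal visits $p_{g+1},\dots,p_j$ while it is on the link between the runs, which gives a jump. These arcs form a path from $\mathrm{in}(1,1)$ to $\mathrm{out}(n,n-1)$. Its weight is at most $k-1$, because a stay has weight $1$ only if its run contains a link.

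Conversely, the first indices on a path of weight $w$ give a simplification $Q$ with $w$ links. We list pairs consisting of a point on $P$ and a point on $Q$. Begin with $(p_1,p_1)$, and follow the path, using the witnesses of each arc:

- for a stay, list $(y_1,p_h)$ and $(y_2,p_i)$;
- for a jump, list $(p_{g+1},y_1),\dots,(p_j,y_{j-g})$.

End with $(p_n,p_n)$. The points of each pair are within $\varepsilon$ of each other. Since stays and jumps alternate, from one pair to the next the first point moves forward within one edge of $P$ and the second within one link of $Q$, where either may stand still. Let both move at constant speed. Their distance is then a convex function of time, so it remains at most $\varepsilon$. This is the required traversal. ∎

### 4.2 Computing the shortest path

Let $A(i,j)$ and $B(i,j)$ be the distances from $\mathrm{in}(1,1)$ to $\mathrm{in}(i,j)$ and $\mathrm{out}(i,j)$. We have $A(1,1)=0$, and all other values satisfy
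$$
\begin{aligned}
A(i,j)&=\min\{\,B(h,g)+1 \;:\; h<i,\ g<j,\ \overline{p_hp_i}\text{ passes }p_{g+1},\dots,p_j\,\},\\
B(i,j)&=\min\{\,A(h,j)+[h<i] \;:\; h\le i,\ e_j\text{ passes }p_h,p_i\,\}.
\end{aligned}
$$
Here $\min\emptyset=\infty$, and $[h<i]$ is $1$ if $h<i$ and $0$ otherwise. For $i=1,\dots,n$ we compute first $A(i,\cdot)$ and then $B(i,\cdot)$, storing a predecessor with every entry. Arcs are never stored, so this takes $O(n^2)$ space.

Passing is tested in the usual greedy way [2, 6]. On a fixed segment, the parameters $\lambda\in[0,1]$ of the points within $\varepsilon$ of $z$ form an interval $[\mathrm{lo}(z),\mathrm{hi}(z)]$. If it is empty, put $\mathrm{lo}(z)=1$ and $\mathrm{hi}(z)=0$. The segment passes $z_1,\dots,z_r$ if and only if
$$\max_{u\le t}\mathrm{lo}(z_u)\le \mathrm{hi}(z_t)\quad\text{for all }t. \tag{1}$$
Necessity is immediate, and for sufficiency we take the left-hand side as $\lambda_t$.

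So a stay is tested in constant time, and for fixed $h,i,g$ one scan over $j$ finds all jumps. This already gives $O(n^4)$ time and $O(n^2)$ space, which proves the theorem of [11].

A sliding window saves another factor of $n$. Fix $h<i$. For $j=2,\dots,n-1$, we keep in a queue the indices $u\in\{2,\dots,j\}$ for which $\overline{p_hp_i}$ passes $p_u,\dots,p_j$. By (1), they form a possibly empty range ending at $j$, and an index that has left the range never returns. Step $j$ is as follows.

1. Append $j$ to the queue.
2. While the queue is nonempty and its largest value $\mathrm{lo}(p_u)$ exceeds $\mathrm{hi}(p_j)$, remove its first element.
3. Offer $1+\min_u B(h,u-1)$, taken over the queue, as a candidate for $A(i,j)$.

The maximum or minimum of a queue can be maintained in constant amortized time by a standard method. Keep a list of the elements that are strictly better than all later ones. A new element deletes those at the back of the list that are no better than itself, an element leaving the queue also leaves the list, and the best element is always at the front. Each of the $O(n^2)$ pairs $h<i$ therefore takes $O(n)$ time. With Lemma 6, we obtain:

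**Theorem 7.** *Given a polyline $P$ with $n$ vertices and a value $\varepsilon>0$, a simplification with the fewest vertices among those at Fréchet distance at most $\varepsilon$ from $P$ can be computed in $O(n^3)$ time and $O(n^2)$ space.*

## 5 Conclusions

We gave elementary proofs of the two main results of van Kreveld, Löffler and Wiratma. Under the Hausdorff distance, a link that covers one part of the input may skip the only chance to cover another, and this encodes satisfiability directly. Under the Fréchet distance, only the first and last output vertex on each input edge matter, and a shortest path computation suffices.

Two questions remain. First, the simplifications in our reductions intersect themselves, so we do not settle the question from [11] about output that must be simple. Second, our graph has only $O(n^2)$ nodes, and the conditional cubic lower bound of [3] concerns high dimensions. It would be interesting to find the shortest path in subcubic time in the plane.
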